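\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{emp}[thm]{Example}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Hodge hierarchies at finite dispersion\\ and their global solutions}
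\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dubrovin--Zhang hierarchy of a semisimple Frobenius manifold, and more generally its Hodge hierarchy, is a formal series in the dispersion parameter $\e$. We prove that, near any real point with real distinct canonical coordinates and under a mild growth condition on the Hodge parameters, this series is the long-wave expansion of a hierarchy of actual evolution equations. For every $\e>0$ these equations commute exactly, admit a zero curvature representation and possess tau-functions. For smooth localized or step-like data of amplitude below a fixed threshold, and for all small $\e$, the solutions exist for all times and are bounded uniformly in $\e$. Until the gradient catastrophe they are asymptotic to the formal solutions. In particular, the Hodge potential is the asymptotic expansion of the logarithm of a tau-function defined for all real times.
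\end{abstract}

{\small
\noindent{\bf Mathematics Subject Classification (2020).} Primary 37K10; Secondary 53D45, 35Q53.

\noindent{\bf Keywords.} Frobenius manifold, Hodge hierarchy, tau-function, Weyl matrix, global existence, small dispersion.}

\section{Introduction}

Let $M$ be a calibrated semisimple Frobenius manifold of dimension $n$, and let
\[
Z_{\mathbb E}(\bt;\bs;\e)=\exp\sum_{g\ge0}\e^{2g-2}\HH_g(\bt;\bs)
\]
be its total Hodge potential, normalized as in \cite{DLYZ}. It depends on parameters $\bs=(s_1,s_2,\dots)$ and on times $t^I$, where $I=(\al,p)$, $1\le\al\le n$, $p\ge0$, and $x=t^{1,0}$. When $M$ comes from quantum cohomology, $Z_{\mathbb E}$ generates the Gromov--Witten invariants with descendents and Hodge classes.

Dubrovin, Liu, Yang and Zhang \cite{DLYZ}, building on \cite{DZ,BPS}, showed that the two-point functions $\e^2\p_{t^I}\p_{t^J}\log Z_{\mathbb E}$ are power series in $\e$ whose coefficients are differential polynomials in $w_\al=\e^2\p_x\p_{t^{\al,0}}\log Z_{\mathbb E}$. Denoting these series by $\Omega^{\mathbb E}_{I;J}$, one obtains the \emph{Hodge hierarchy}
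\begin{equation}\label{hodge}
\frac{\p w_\al}{\p t^J}=\p_x\,\Omega^{\mathbb E}_{\al,0;J}(w;w_x,\dots;\bs;\e).
\end{equation}
At $\bs=0$ it is the Dubrovin--Zhang hierarchy of topological type.

The formal theory of these hierarchies is by now well developed. At $\bs=0$ they are bihamiltonian \cite{LWZ}. They are equivalent to double ramification hierarchies \cite{BLS}, and the universality conjecture of \cite{DLYZ} has been proved at nonzero dispersion \cite{HI}. All of this holds order by order in $\e$. In general \eqref{hodge} contains derivatives of unbounded order, and it is not clear that it describes any evolution of functions. Truncation does not help, since it generally destroys commutativity. Moreover, formal solutions break down at the gradient catastrophe of the dispersionless limit, which is where dispersion becomes essential \cite{Du}. To our knowledge, an integrable system at finite $\e$ has been attached to \eqref{hodge} only in special cases where an explicit model was found, such as the KdV \cite{Wi,Ko}, extended Toda \cite{DZT}, intermediate long wave \cite{Bu} and fractional Volterra \cite{LYZZ} hierarchies.

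We construct such a system without assuming any explicit model. Its equations are nonlocal, as are several of the known examples, but only on the scale $\e$. Put $\jb y=1+|y|$ and $\|h\|_m=\sup_y\jb y^{-m}|h(y)|$, with the maximum norm on $\R^n$. Write $C_b$ for the bounded continuous functions $\R\to\R^n$, and $C_b^\infty$ for those with all derivatives bounded.

\begin{dfn}
A smooth map $F$ from a ball $\{\|u\|_0<\delta\}\subset C_b$ to a Banach space is \emph{quasi-local} if for all $k,m\ge0$, uniformly on the ball,
\begin{equation}\label{ql}
|d^kF(u)[h_1,\dots,h_k]|\le C_{k,m}\|h_1\|_m\cdots\|h_k\|_m .
\end{equation}
We set $F_\e[u](x)=F\big(u(x+\e\,\cdot)\big)$.
\end{dfn}

Such a functional has a \emph{long-wave expansion} $F_\e[u]\sim\sum_k\e^kF^{[k]}(u;u_x,\dots)$, where $F^{[k]}$ is a differential polynomial of degree $k$ (Lemma \ref{exp}).

Assume from now on that $M$ and its calibration are real and analytic. We call a point $o\in M$ \emph{hyperbolic} if multiplication by the Euler vector field at $o$ has real distinct eigenvalues. The Hodge parameters are assumed to be real, with
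\begin{equation}\label{growth}
|s_k|\le C^k(2k)!
\end{equation}
for some $C$. This allows $\bs=0$, any finitely many nonzero $s_k$, and any finite product of Chern polynomials of the Hodge bundle with real arguments.

\begin{thm}\label{main}
Let $o$ be a hyperbolic point of $M$. There exist $\delta>0$, constant real diagonal matrices $c_I$, and real quasi-local functionals $K_I$ on $\{\|u\|_0<\delta\}$, such that the equations
\begin{equation}\label{hier}
\frac{\p u}{\p t^I}=c_I\,u_x+\frac1\e\,(K_I)_\e[u]
\end{equation}
have the following properties for every $\e>0$.
\begin{itemize}
\item[i)] They define commuting local flows on $\{u\in C_b^\infty:\|u\|_0<\delta\}$, and the $t^{1,0}$-flow is the translation in $x$.
\item[ii)] There are quasi-local functionals $L_I(\la)$, $\la\in\C$, with values in $\mathfrak{sl}_2(\C)^n$, such that \eqref{hier} is equivalent to the zero curvature equations $[\e\p_{t^I}-(L_I)_\e[u],\ \e\p_{t^J}-(L_J)_\e[u]]=0$.
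\item[iii)] There are quasi-local functionals $\Omega_{I;J}$ such that every solution has a tau-function $\tau>0$ with $\e^2\p_{t^I}\p_{t^J}\log\tau=(\Omega_{I;J})_\e[u]$.
\end{itemize}
Moreover, there is a quasi-local functional $A$ such that the following holds for $Z=\tau\exp A_\e[u]$.
\begin{itemize}
\item[iv)] The long-wave expansions of $w_\al=\e^2\p_x\p_{t^{\al,0}}\log Z$ define a Miura-type transformation, whose leading term maps $\{|u|<\delta\}$ onto a neighbourhood of $o$. It takes the expansion of \eqref{hier} to the Hodge hierarchy \eqref{hodge}, and the expansion of $\e^2\p_{t^I}\p_{t^J}\log Z$ to $\Omega^{\mathbb E}_{I;J}$.
\end{itemize}
\end{thm}

The solutions of \eqref{hier} survive the gradient catastrophe. Here and below only finitely many times are nonzero.

\begin{thm}\label{global}
Let $\|u_0\|_0<\delta/4$, and let $u_0'$ be a Schwartz function. There is $\e_0>0$ such that for $0<\e<\e_0$ the solution of \eqref{hier} with initial data $u_0$ exists for all real values of all the times, and
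\[
\sup_{x,\bt}|u(x,\bt;\e)|\le 3\|u_0\|_0+o(1),\qquad \e\to0 .
\]
\end{thm}

The threshold $\delta/4$ is independent of $\e$ and of the derivatives of $u_0$. The theorem therefore covers the strongly nonlinear regime of dispersive shock waves.

\begin{thm}\label{asym}
Let $u_0$ be as above, and let $\p/\p t$ be a finite real linear combination of the flows. Suppose that its dispersionless limit has a smooth solution with initial data $u_0$ and bounded gradient for $0\le t\le t_1$. Then the solution of the full equation has an asymptotic expansion $\sum_k\e^ku^{[k]}(x,t)$, uniformly on $\R\times[0,t_1]$. This series is a formal solution of the Hodge hierarchy, written in the variables $u$.
\end{thm}

Denote by $\bt_o$ the point at which $t^{\al,0}$ are the flat coordinates of $o$ and the other times vanish.

\begin{cor}\label{top}
Fix a finite set of times containing $x$. For small $\e$ there are global solutions of \eqref{hier} whose functions $Z(\bt;\e)$, which are smooth and positive for all real $\bt$, satisfy
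\[
\log Z(\bt;\e)\sim\sum_{g\ge0}\e^{2g-2}\HH_g(\bt;\bs),\qquad\e\to0,
\]
uniformly in a neighbourhood of $\bt_o$.
\end{cor}

\begin{emp}
For $n=1$ every real point is hyperbolic, so the results apply to the Hodge hierarchy of a point with any parameters \eqref{growth}. They apply to the potentials $\frac12(v^1)^2v^2+(v^2)^m$ of polytropic gas dynamics at $v^2>0$, for every real $m>2$. They also apply, for any parameters \eqref{growth}, to the quantum cohomology of $\mathbb P^1$, and to the $A_n$ Frobenius manifold at real polynomials with $n$ real critical points and distinct critical values.
\end{emp}

The proof begins by summing the trees in Givental's formula \cite{Gi}. This presents \eqref{hodge} as $n$ copies of KdV after a field-dependent change of all the times. The change mixes $x$ with infinitely many other times, and the difficulty is to recover the KdV data from the single function $u(x)$. We do so by constructing a Lax operator whose coefficients are determined self-consistently by its own Weyl matrix.

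Several ingredients come from earlier work. The flows generated by the diagonal Green's function go back to Gelfand and Dickey \cite{GD}, and Killip and Vi\c{s}an \cite{KV} made them an analytic tool. The resolvent formula for the KdV two-point functions is that of Bertola, Dubrovin and Yang \cite{BDY}. Field-dependent changes of independent variables are the classical reciprocal transformations, and they also underlie generalized $T\bar T$-deformations \cite{CNT,DHY}. We use almost analytic cutoffs as in the Helffer--Sj\"ostrand calculus \cite{Zw}. Our a priori bound combines the trace formula of Gesztesy and Simon \cite{GS} with the invariance of reflection coefficients under $SL_2$ cocycles, as in \cite{Re,OR}.

Sec.\,\ref{s2} contains three lemmas on quasi-local functionals. Sec.\,\ref{s3} expresses the Hodge hierarchy through KdV resolvents. Theorems \ref{main}, \ref{global} and \ref{asym} are proved in Sec.\,\ref{s4}, \ref{s5} and \ref{s6} respectively. Sec.\,\ref{s7} describes what remains open.

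\section{Quasi-local functionals}\label{s2}

We write $F[u]$ for $F_\e[u]$ at $\e=1$, and allow $u$ to take values in a Banach space. Since $\|h(y+\cdot)\|_m\le\jb y^m\|h\|_m$, the map $u\mapsto F[u]$ is smooth with values in bounded continuous functions. Its $k$-th differential is bounded from the norms $\|\cdot\|_m$ to the norm $\|\cdot\|_{km}$. Hence products and compositions of quasi-local functionals are quasi-local. The map commutes with translations, so it sends $C_b^\infty$ to $C_b^\infty$.

\begin{lem}\label{exp}
For a quasi-local $F$ there are unique differential polynomials $F^{[k]}$ of degree $k$, with smooth coefficients, such that for all $N\ge1$
\[
F_\e[u](x)=\sum_{k<N}\e^kF^{[k]}(u(x);u_x(x),\dots)+O(\e^N),
\]
uniformly in $x$ and for $u$ in bounded subsets of $C_b^\infty$. The expansion can be differentiated in $u$ and in $x$. If $u'$ is a Schwartz function, the remainder is $O(\e^N\jb x^{-2})$.
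\end{lem}

\begin{proof}
By \eqref{ql} and truncation, the forms $d^kF(u)$ extend, with the same bounds, to continuous functions of polynomial growth. The function $h(y)=u(x+\e y)-u(x)$ satisfies $\|h\|_1=O(\e)$. It differs from its Taylor polynomial of degree $N-1$ by $O(\e^N)$ in $\|\cdot\|_N$. Expand $F$ by Taylor's formula at the constant function $u(x)$, and replace $h$ by this polynomial. This gives the expansion.

If $u'$ is Schwartz, then $|u^{(j)}(x+\e y)|\le C_j\jb x^{-2}\jb y^2$ for $j\ge1$ and $\e\le1$. Raising the weights by two gives the factor $\jb x^{-2}$. The same argument expands $dF(u)[h]$, and integration along segments shows that the result is the derivative of the first expansion. Derivatives in $x$ are derivatives in the direction $u_x$.
\end{proof}

We write $F^\sharp=\sum_kF^{[k]}$. The power of $\e$ is recovered from the degree.

\begin{lem}\label{borel}
Any series $\sum_kA^{[k]}$ of differential polynomials, $\deg A^{[k]}=k$, with coefficients smooth for $|u|<1/4$, is the long-wave expansion of a quasi-local functional on some ball.
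\end{lem}

\begin{proof}
Take a real Schwartz function $\phi$ whose Fourier transform equals $1$ near $0$, and put $\phi_\ell(y)=\phi(y/\ell)/\ell$ for $\ell\ge1$. On the ball of radius $1/(8\|\phi\|_{L^1})$ define $A_{k,\ell}(u)$ as the value of $A^{[k]}$ on $\phi_\ell*u$ at $y=0$. Convolution with $\phi_\ell$ fixes polynomials, so $A_{k,\ell}^\sharp=A^{[k]}$.

Since $|(\phi_\ell*h)^{(i)}(0)|\le C\ell^{m-i}\|h\|_m$, the constant $C_{j,m}$ of $A_{k,\ell}$ is $O(\ell^{jm-k})$. Choose $\ell_k$ so that it is at most $2^{-k}$ for all $j,m<\sqrt k$. Then $\sum_kA_{k,\ell_k}$ converges in all the seminorms \eqref{ql}. By the preceding proof, each coefficient of the expansion is continuous in these seminorms.
\end{proof}

\begin{lem}\label{fix}
Let $\LL$ be a Banach space. Let $\Psi(u,b)\in\LL$ be quasi-local on $\{\|u\|_0<\delta,\ \|b\|_0<\eta\}$, where $b$ is $\LL$-valued. Suppose that $|\Psi|\le\eta/2$ and $|d_b\Psi[h]|\le\frac14\|h\|_0$. Then the equation $b=\Psi[u,b]$ has a unique solution. It has the form $b=F[u]$ with $F$ quasi-local.
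\end{lem}

\begin{proof}
The contraction principle gives a unique solution, which is smooth in $u$ and equivariant under translations. Let $P$ be the differential of $b\mapsto\Psi[u,b]$. We claim that $(1-P)^{-1}$ is uniformly bounded in every norm $\|\cdot\|_m$.

Put $\varpi(y)=(1+|y|/\ell^2)^m$ with $\ell\ge1$, and suppose that $|h|\le\varpi$. Given $y$, split $h$ by a cutoff into a part supported within distance $2\ell$ of $y$ and a part vanishing within distance $\ell$ of $y$. Apply the hypothesis to the first part, and \eqref{ql} with weight $m+1$ to the second. This gives
\[
|Ph(y)|\le\Big(\tfrac14(1+2/\ell)^m+C_{1,m+1}/\ell\Big)\varpi(y)\le\tfrac12\varpi(y)
\]
for large $\ell$, which proves the claim.

Differentiating the equation $k$ times expresses $(1-P)d^kb$ through differentials of $\Psi$ and lower differentials of $b$. By induction $\|d^kb[h_1,\dots,h_k]\|_{km}\le C\prod\|h_j\|_m$. Now evaluate at $y=0$.
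\end{proof}

\section{The Hodge hierarchy and KdV resolvents}\label{s3}

\subsection{Resolvent identities}

Put
\[
U(\la,q)=\begin{pmatrix}0&1\\q-\la&0\end{pmatrix},\qquad
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
W_q(\la)=\frac{U(\la,q)}{2\sqrt{q-\la}},\qquad \kappa=\sqrt{-\la},
\]
where the roots have positive real part. Consider data $(q,q_1,W)$, where $q,q_1\in\R$ and $W(\la)$, $\la\notin\R$, is a traceless matrix with $W^2=1/4$ and $W(\bar\la)=\overline{W(\la)}$. Write $g=W_{12}$. For the label $x$ and for nonreal labels $\mu,\nu$ define
\begin{gather}
B_x(\la)=U(\la,q),\qquad B_\mu(\la)=\frac{W(\mu)}{\la-\mu}-g(\mu)E,\label{B}\\
D_xq=q_1,\qquad D_\mu q=4W_{11}(\mu),\qquad D_\bullet W(\la)=[B_\bullet(\la),W(\la)],\label{D}\\
\omega_{xx}=-\frac q2,\qquad \omega_{x\mu}=g(\mu),\qquad
\omega_{\mu\nu}=\frac{\tr W(\mu)W(\nu)-\tr W_0(\mu)W_0(\nu)}{(\mu-\nu)^2}.\label{om}
\end{gather}
The $D_\bullet$ act on functions of $(q,W)$ by the chain rule. The identity
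\begin{equation}\label{dd}
\tr W(\mu)W(\nu)-\tfrac12=-\tfrac12\tr\big(W(\mu)-W(\nu)\big)^2
\end{equation}
expresses $\omega_{\mu\nu}$ through divided differences of $W$ and $W_0$.

Fix a smooth function $\chi$ on $\C$, equal to $1$ for $|\la|\le1/3$ and supported in $|\la|<1/2$, such that $\chi(\bar\la)=\overline{\chi(\la)}$ and $\bar\p\chi$ vanishes to infinite order on $\R$. To obtain it, take an almost analytic extension of a real cutoff and modify it away from $\R$. The functions
\[
\rho_k=\frac2\pi\,\kappa\,\la^k\,\bar\p\chi,\qquad k\ge0,
\]
are smooth, flat on $\R$, and bounded in each $C^m$ norm uniformly in $k$. If $\kappa f$ extends holomorphically to $|\la|>1/4$, then Stokes' formula gives
\begin{equation}\label{stokes}
\int_\C\rho_kf\,d^2\la=-\frac1{2\pi i}\oint_{|\la|=1/3}2\kappa f\,\la^k\,d\la .
\end{equation}

The left side makes sense in much greater generality. Call $W$ \emph{tempered} if, on the unit disc, $W(\la)=O(|\im\la|^{-C})$ and its divided difference at $(\la,\mu)$ is $O(|\im\la\,\im\mu|^{-C})$. Then $\rho_kW$ is Lipschitz. Indeed, use the divided difference when $|\la-\mu|\le|\im\la|/2$, and the flatness of $\rho_k$ otherwise. Since $1/\la$ is locally integrable in the plane, the Cauchy transform of $\rho_kW$ is Lipschitz too.

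Now take $n$ copies $(q^i,q^i_1,W^i)$ of tempered data. Let $\T$ be the real $\ell^1$ space with basis $f_i$, $f_{i,k}$, where $1\le i\le n$ and $k\ge0$. Let $\T_0$ be the closed span of the $f_{i,k}$. The vector $f_i$ stands for the label $x$ in the $i$-th copy, and $f_{i,k}$ for the label $\mu$ in that copy integrated against $\rho_k(\mu)$. Thus for $a=\sum a^if_i+\sum a^{i,k}f_{i,k}$ and $\rho_a^i=\sum_ka^{i,k}\rho_k$ we set
\[
B_a^i=a^iU(\la,q^i)+\int\rho_a^iB^i_\mu\,d^2\mu,\qquad
D_aq^i=a^iq^i_1+4\int\rho^i_aW^i_{11}\,d^2\mu,\qquad D_aW^i=[B^i_a,W^i].
\]
In the same way \eqref{om} defines a bounded real symmetric form $\omega$ on $\T$, with different copies orthogonal. The matrices $B_a(\la)$ are continuous on $\C$ and real on $\R$.

Let $V\in\T_0\otimes\T_0$ be a symmetric tensor with summable entries. Regard it as a map $\T^*\to\T_0$, and assume that $\|V\omega\|<1$. Define
\begin{equation}\label{hat}
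\hat a=(1-V\omega)^{-1}a,\qquad \nabla_a=D_{\hat a},\qquad L_a=B_{\hat a},\qquad \Omega(a,b)=\omega(\hat a,b).
\end{equation}
Note that $\hat a^i=a^i$. Also, $\hat a$ depends on $W$ only, because $V\omega$ does not involve $\omega_{xx}$.

\begin{lem}\label{alg}
The form $\Omega$ is symmetric, $\nabla_a\Omega(b,c)$ is totally symmetric, and
\begin{equation}\label{zc}
\nabla_aL_b-\nabla_bL_a+[L_b,L_a]=0 .
\end{equation}
\end{lem}

\begin{proof}
From \eqref{B}--\eqref{om} one computes
\begin{gather*}
D_\mu\omega_{xx}=D_x\omega_{x\mu}=-2W_{11}(\mu),\qquad
D_x\omega_{\mu\nu}=D_\nu\omega_{x\mu}=\frac{\tr E[W(\nu),W(\mu)]}{\mu-\nu},\\
D_\la\omega_{\mu\nu}=\frac{\tr W(\la)[W(\mu),W(\nu)]}{(\la-\mu)(\mu-\nu)(\nu-\la)},\qquad
D_xB_\mu-[U,B_\mu]=4W_{11}(\mu)E=D_\mu U,\\
D_\nu B_\mu-D_\mu B_\nu=\frac{[W(\nu),W(\mu)]}{(\la-\mu)(\la-\nu)}-\frac{g(\nu)[E,W(\mu)]}{\la-\mu}+\frac{g(\mu)[E,W(\nu)]}{\la-\nu}=[B_\nu,B_\mu].
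\end{gather*}
All the kernels are locally integrable with respect to area, so these identities can be integrated by Fubini's theorem. This proves the lemma for $V=0$.

In general, $\nabla_a\hat b=(1-V\omega)^{-1}V(D_{\hat a}\omega)\hat b$ is symmetric in $a,b$. So the derivatives of $\hat a$ and $\hat b$ cancel in \eqref{zc}. Finally, $\Omega=\omega+\omega V\omega+\cdots$ and $\nabla_a\Omega(b,c)=(D_{\hat a}\omega)(\hat b,\hat c)$.
\end{proof}

\subsection{Formal resolvents}

Let $\A$ be the algebra of polynomials in $q^i_j$, $j\ge1$, with coefficients smooth for $|q|<1/4$, completed with respect to $\deg q^i_j=j$. Consider one copy, with $D_xq_j=q_{j+1}$. We recall some standard facts \cite{GD,BDY}.

There is a unique traceless series $W=W_q+\cdots$ with $D_xW=[U,W]$ and $W^2=1/4$. In each degree the first equation determines the component orthogonal to $U$, and the second determines the component along $U$. Each term of $\kappa W$ is holomorphic for $|\la|>|q|$, and
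\[
2\kappa g=\sum_{k\ge0}G_k\la^{-k},\qquad G_0=1,\quad G_1=\frac q2,\quad G_2=\frac{3q^2-q_2}8,\quad\dots
\]
For $k\ge1$ the polynomial $G_k$ is a nonzero multiple of $q_{2k-2}$ plus a polynomial in lower jets. Its term of degree zero is $(2k-1)!!\,q^k/(2^kk!)$. The evolutionary derivation defined by $D_\mu q=4W_{11}(\mu)=-2D_xg(\mu)$ acts on $W$ by \eqref{D}.

By \eqref{stokes}, the $D_{f_{i,k}}$ are therefore the KdV flows $q^i\mapsto2D_xG^i_{k+1}$. The entries of $\omega$ are the KdV two-point functions, since they vanish at $q\equiv0$ and have the correct $x$-derivatives by Lemma \ref{alg}. In particular, $f_i$ and $f_{i,0}$ give the same derivation of $\A$ and the same row of $\omega$. The entry $\omega(f_{i,k},f_{i,l})$ has weight $2(k+l+1)$ if $q_j$ has weight $j+2$. By \eqref{stokes} and Cauchy's estimates, each homogeneous component of $D_{a_3}\cdots D_{a_m}\omega(a_1,a_2)$ is a bounded multilinear form on $\T$, holomorphic in $|q|<1/4$.

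\subsection{Summation of trees in Givental's formula}

Let $\pi_1,\dots,\pi_n$ be the idempotents at $o$. They are real, and $\mathbf 1=\sum\pi_i$ is the unity. We write matrices in this basis, and put $\Delta_i=1/\langle\pi_i,\pi_i\rangle$ and $\Delta=\operatorname{diag}(\Delta_i)$. Let $S(z)=1+O(1/z)$ be the calibration at $o$ and $R(z)=1+O(z)$ Givental's matrix; our $z$ is the inverse of that in \cite{DLYZ}. With $t(z)=\sum t^{\al,p}z^p\p_\al$, set
\begin{gather*}
\Gamma(z)=R(z)^{-1}e^{\sum s_kz^{2k-1}},\qquad
\sum_{k,l}V_{kl}z^k\zeta^l=\frac{\Delta-\Gamma(z)\Delta\Gamma(\zeta)^{T}}{z+\zeta},\\
\sum_{i,k} T^i_k(\bt)z^k\pi_i=z\mathbf 1+\Gamma(z)\big[S(z)(t(z)-z\mathbf 1)\big]_+ .
\end{gather*}
Givental's formula \cite{Gi,Te}, in the form of \cite[Corollary 2.6]{DLYZ}, is the following identity of formal series at $\bt_o$:
\begin{equation}\label{giv}
Z_{\mathbb E}=C(\e)\,e^{Q(\bt)/\e^2}\Big[\exp\Big(\frac{\e^2}2\sum V^{ij}_{kl}\frac{\p^2}{\p T^i_k\p T^j_l}\Big)\prod_i\tau_{\rm WK}(T^i;\Delta_i\e^2)\Big]_{T=T(\bt)} .
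\end{equation}
Here $Q$ has degree at most two, and $\tau_{\rm WK}(T;\hbar)=\exp\sum\hbar^{g-1}\mathcal F_g(T)$ is the Witten--Kontsevich tau-function. At $\bt_o$ one has $T^i_0=T^i_1=0$.

The coefficients of $R$ satisfy $[R_{k+1},\mathcal U]=(k+\boldsymbol\mu)R_k$. Here $\mathcal U$ is diagonal with distinct eigenvalues, and the grading operator $\boldsymbol\mu$ has zero diagonal. This bounds the off-diagonal part of $R_{k+1}$ by $C(k+1)|R_k|$. The diagonal part of the next equation then bounds the diagonal of $R_{k+1}$. Hence $|R_k|\le C^kk!$. Such Gevrey bounds are preserved by products, inverses and exponentials, so \eqref{growth} gives
\begin{equation}\label{gev}
|\Gamma_k|\le C^kk!,\qquad |V_{kl}|\le C^{k+l+1}k!\,l! .
\end{equation}

Choose a small $r>0$. Put $\hat\e=\e/\sqrt r$ and $\gamma_{i,k}=(-r\Delta_i)^k/(2k+1)!!$, and define
\begin{equation}\label{data}
V=r\sum\gamma_{i,k}\gamma_{j,l}V^{ij}_{kl}\,f_{i,k}\otimes f_{j,l},\qquad
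a_I=\sum_i\frac{\p T^i_0}{\p t^I}f_i+\sum_{i,\,k\ge1}\gamma_{i,k}\frac{\p T^i_k}{\p t^I}f_{i,k}.
\end{equation}
Write $e=a_{1,0}$. By \eqref{gev}, for small $r$ all the $a_I$ belong to $\T$, and
\begin{equation}\label{small}
\|V\|_{\ell^1}=O(r),\qquad e-\textstyle\sum f_i\in\T_0,\qquad \|e-\sum f_i\|=O(r).
\end{equation}
We fix $r$ small enough for the finitely many conditions imposed below.

\begin{prp}\label{formal}
The elements $\nabla_e^jq^i$ form a system of jet coordinates on $\A$. There are $A\in\A$ and constants $C_{IJ}$ such that the series
\[
\Theta_{I;J}=C_{IJ}+r\,\Omega(a_I,a_J)+r\,\nabla_{a_I}\nabla_{a_J}A
\]
have the following property. With $\hat\e\p_x=\nabla_e$, the substitution $w_\al=\Theta_{\al,0;1,0}$ is a Miura-type transformation near $q=0$. It takes $\Theta_{I;J}$ to $\Omega^{\mathbb E}_{I;J}$, and the flows $\hat\e\p_{t^I}=\nabla_{a_I}$ to \eqref{hodge}.
\end{prp}

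\begin{proof}
By \eqref{small}, $\nabla_eq^i=(1+O(r))q^i_1$ plus terms of higher degree. The first assertion follows by triangularity.

Let $\Phi(T)=\sum_i\log\tau_{\rm WK}(T^i;\Delta_i\e^2)$, and evaluate $\A$ by $q^i_j=-2(\hat\e\p_{T^i_0})^{j+2}\Phi$. By the Witten--Kontsevich theorem, $\hat\e\p_{T^i_k}$ acts as $\gamma_{i,k}D_{f_{i,k}}$. In this normalization the Hessian of $\Phi$ is $\omega$, and the differential operator in \eqref{giv} is $\exp\frac12V(D,D)$.

The logarithm of the bracket in \eqref{giv} is the sum over connected graphs with derivatives of $\Phi$ at the vertices and $V$ on the edges. Since $T_0=T_1=0$ at $\bt_o$, the dimension constraint on $\psi$-integrals makes the sum finite in each order in $\e$ and $\bt-\bt_o$. We may therefore apply the usual stationary phase rearrangement. Let $T_*$ be the formal solution of
\[
T^i_{*k}=T^i_k+\e^2\sum V^{ij}_{kl}\,\p_{T^j_l}\Phi(T_*).
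\]
The trees add up to a function whose differential is $d\Phi(T_*)$. Differentiating the equation for $T_*$, we see that $\hat\e\p_{t^I}$ acts as $\nabla_{a_I}$ on elements of $\A$ evaluated at $T_*$. In particular, the Hessian of the sum of trees is $\Omega$.

In the other graphs, sum the attached trees and the chains of bivalent vertices. The result is the value at $T_*$ of
\[
A=-\tfrac12\tr\log(1-V\omega)+\sum_{\mathcal G}\frac{A_{\mathcal G}}{|\operatorname{Aut}\mathcal G|}.
\]
Here $\mathcal G$ runs over connected graphs with all valences at least three. The term $A_{\mathcal G}$ is the contraction of the tensors $D\cdots D\omega$ at the vertices with $(1-V\omega)^{-1}V$ on the edges. The vertex tensors are bounded and the edge tensor is summable, so each contraction converges and has analytic coefficients. A graph with $l$ loops contributes only in degrees at least $2l-2$. Hence $A\in\A$, and $\e^2\p_{t^I}\p_{t^J}\log Z_{\mathbb E}=\Theta_{I;J}(T_*)$ with $C_{IJ}=\p_{t^I}\p_{t^J}Q$.

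In degree zero, $\Theta_{\al,0;1,0}=\mathrm{const}-\frac r2\sum_ia^i_{\al,0}q^i+O(q^2)$. The $a^i_{\al,0}$ are the components of $\p_\al$ in the basis $\pi_i$. So the substitution is invertible near $q=0$, which corresponds to $o$.

Written in the variables $w$, the series $\Theta_{I;J}$ and $\Omega^{\mathbb E}_{I;J}$ agree on the topological solution. At $\e=0$ the jets $\p_x^jw^\al$ of this solution are independent functions of $\bt$, because their Jacobian with respect to the $t^{\al,j}$ is unitriangular at $\bt_o$. So the lowest term of $\Theta_{I;J}-\Omega^{\mathbb E}_{I;J}$ has zero Taylor series, and it vanishes by analyticity. Thus the two series coincide. The flows also coincide, since $\nabla_{a_J}\Theta_{\al,0;1,0}=\nabla_e\Theta_{\al,0;J}$.
\end{proof}

\section{A self-consistent Lax operator}\label{s4}

We now work in the fast variables $y=x/\hat\e$, $\hat t=t/\hat\e$, in which $\e$ disappears. The constant ratio $\hat\e/\e$ amounts to a dilation of $y$, which preserves quasi-locality. We therefore write $\e$ for $\hat\e$ from now on. A prime denotes $\p_y$.

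\begin{lem}\label{weyl}
There is $\eta>0$ with the following property. Let $|\la|\le1$ and $\sigma=|\im\la|>0$. Let $B=U(\la,u(y))+b(y)$ be continuous and traceless, with $u$ real and
\begin{equation}\label{adm}
|u|\le1,\qquad |b|\le\eta,\qquad|\im b|\le\eta\sigma,
\end{equation}
where $\im b$ is taken entrywise.
\begin{itemize}
\item[i)] The system $\psi'=B\psi$ has an exponential dichotomy, with solutions $\psi_\pm$ decaying at $\pm\infty$. Their slopes $m_\pm=\psi_{\pm,2}/\psi_{\pm,1}$ satisfy $\pm\im m_\pm/\im\la>0$.
\item[ii)] Define the \emph{Weyl matrix} by $W\psi_\pm=\mp\frac12\psi_\pm$. Then $W'=[B,W]$, and $g=W_{12}=1/(m_--m_+)$ satisfies $\im g/\im\la>0$. Every bounded traceless solution of $Y'=[B,Y]$ is a constant multiple of $W$.
\item[iii)] $W(0)$ is a smooth function of $B$ and satisfies \eqref{ql}, with each constant bounded by a power of $2/\sigma$. The variation $Y=dW[\dot B]$ is the unique bounded traceless solution of
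\begin{equation}\label{lin}
Y'=[B,Y]+[\dot B,W],\qquad\tr YW=0 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
By conjugation we may assume $\im\la>0$. For a solution $\psi$ put $\JJ=\im(\bar\psi_1\psi_2)$. Real traceless matrices preserve this form, so $\JJ'=-\sigma|\psi_1|^2+O(\eta\sigma|\psi|^2)$.

On any unit interval, $\int|\psi_1|^2\ge c\sup|\psi|^2$ with an absolute $c>0$. Indeed, normalize $\sup|\psi|=1$. Then $\psi$ is uniformly Lipschitz and $|\psi|$ is bounded below. If $\psi_1$ were uniformly small, then $\psi_1'=(1+b_{12})\psi_2+b_{11}\psi_1$ would stay close to a constant of modulus bounded below on a subinterval of fixed length, which is impossible. Hence, for small $\eta$ and a new $c>0$,
\begin{equation}\label{mono}
\JJ(y)-\JJ(y+1)\ge c\sigma\sup_{[y,y+1]}|\psi|^2 .
\end{equation}

Let $\psi_+$ be a subsequential limit, as $N\to\infty$, of solutions with $|\psi(0)|=1$ and $\JJ(N)=0$. Then $\JJ\ge0$ at all integers, and \eqref{mono} shows that $\psi_+\to0$ at $+\infty$. Summing \eqref{mono} gives $\JJ(y)\ge c\sigma|\psi_+(y)|^2$ for all $y$. Since $\JJ\le|\psi|^2/2$, we also have $\JJ(y+1)\le(1-2c\sigma)\JJ(y)$. Therefore
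\[
|\psi_+(y_2)|^2\le C\sigma^{-1}e^{-c\sigma(y_2-y_1)}|\psi_+(y_1)|^2,\qquad y_2\ge y_1 .
\]
In the same way we obtain $\psi_-$, with $\JJ\le-c\sigma|\psi_-|^2$. The angle between $\psi_+$ and $\psi_-$ is thus at least a constant times $\sigma$, and $|W|\le C/\sigma$. Under $\mathfrak{sl}_2\cong\operatorname{Sym}^2\C^2$, the solutions of $Y'=[B,Y]$ are spanned by $W$, $\psi_+^2$ and $\psi_-^2$. This proves i) and ii).

Dichotomies persist under small bounded perturbations \cite[Lecture 4]{Co}. The perturbed projections are obtained from a Neumann series, so they depend smoothly on $B$. The operator $\p_y-\operatorname{ad}B$ preserves the line of $W$ and its orthogonal complement, which is spanned by $\psi_\pm^2$. On the complement it has an inverse whose kernel is bounded by $C\sigma^{-C}e^{-c\sigma|y_1-y_2|}$. This inverse is bounded in each norm $\|\cdot\|_m$ by a power of $2/\sigma$.

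Now differentiate $W'=[B,W]$ and $\tr W^2=1/2$ repeatedly with respect to $B$. The first equation determines the component of $d^kW$ orthogonal to $W$, and the second determines the component along $W$, both in terms of lower differentials. Induction gives iii).
\end{proof}

Let $\LL$ be the space of Lipschitz maps $b$ from the closed unit disc to $\mathfrak{sl}_2(\C)^n$ with $b(\bar\la)=\overline{b(\la)}$. Its norm is the supremum plus the Lipschitz constant, so that $|\im b(\la)|\le\|b\|\,|\im\la|$.

\begin{prp}\label{self}
For $\|u\|_0<1/4$ there is a unique continuous $b:\R\to\LL$ with $\|b\|_0<\eta$ such that
\begin{equation}\label{sc}
U(\la,u^i(y))+b^i(\la,y)=L^i_e(\la),\qquad i=1,\dots,n.
\end{equation}
Here the right side is evaluated at $q=u(y)$ and at the Weyl matrices $W^j(\cdot,y)$ of the left sides. The values at $y=0$ of $b$, $W(\la)$, $\omega$, $\hat a$, $L_a$ and $\Omega$ are quasi-local functionals of $u$.

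If $u$ is constant, then $W^i=W_{u^i}$, and every $B^i_a(\la)$ is a scalar multiple of $U(\la,u^i)$.
\end{prp}

\begin{proof}
For any $u,b$ in these balls, Lemma \ref{weyl} provides $W^i(\la,y)$. Let $\la,\mu$ lie in the same half-plane. The conditions \eqref{adm} hold along the segment $B_\theta$ joining $B(\mu)$ to $B(\la)$, and
\[
\frac{W(\la)-W(\mu)}{\la-\mu}=\int_0^1dW(B_\theta)\Big[-E+\frac{b(\la)-b(\mu)}{\la-\mu}\Big]d\theta .
\]
For opposite half-planes, $|\la-\mu|\ge|\im\la|+|\im\mu|$. So $W(\cdot,0)$ is tempered, and so are all its differentials in $(u,b)$, with the weighted bounds \eqref{ql}. By \eqref{dd} and the flatness of the $\rho_k$, both $\omega$ and the Lipschitz functions $\rho_kW(\cdot,0)$ are quasi-local in $(u,b)$, uniformly in $k$. None of the constants depends on $r$.

Hence $\Psi(u,b)=B_{\hat e-\sum f_i}$, evaluated at $y=0$, is quasi-local with values in $\LL$. By \eqref{small}, $\Psi$ and $d\Psi$ are $O(r)$. Equation \eqref{sc} reads $b=\Psi[u,b]$, and Lemma \ref{fix} applies.

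For $W=W_q$ we have $B_\mu(\la)=g(\mu)U(\la,q)/(\la-\mu)$. So if $u$ is constant, each component of $b=\Psi(u,0)$ is a multiple of $U$. By Lemma \ref{weyl} ii) the Weyl matrices of $U+b$ are still the $W_{u^i}$. Thus $b$ is the fixed point.
\end{proof}

The matrix $B=L^i_e$ is defined for all $\la\in\C$. Omitting $i$ and writing $\rho=\rho_{\hat e}$, we have
\begin{equation}\label{large}
B=U(\la,u)-\gamma E+\int\frac{\rho(\mu)W(\mu)}{\la-\mu}\,d^2\mu,\qquad \gamma=\int\rho g\,d^2\mu\in\R .
\end{equation}
For $|\la|\ge1$ the Cauchy integral is $O(r/|\la|)$, and its imaginary part is $O(r|\im\la|/|\la|^2)$. Put
\begin{equation}\label{resc}
\ell=\max(1,|\la|^{1/2}),\qquad B^\natural=\ell^{-1}\operatorname{diag}(1,\ell^{-1})\,B\,\operatorname{diag}(1,\ell).
\end{equation}
In the variable $\ell y$, the matrix $B^\natural$ satisfies \eqref{adm} with spectral parameter $\la/\ell^2$. So $m_\pm$ and $W$ are defined for all nonreal $\la$, and \eqref{lin} remains valid.

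We can now define the flows. For $u\in C_b^\infty$ choose $q_1$ at each point $y$ so that $\nabla_eq=u'$. By \eqref{sc} we also have $\nabla_eW=W'$. Thus $\nabla_e=\p_y$ on functions of $(q,W)$. For $a\in\T$ define a vector field by $\p_au=\nabla_aq$. Explicitly,
\begin{equation}\label{flow}
\p_au^i=a^i\,\p_yu^i+K^i_a[u],\qquad K_a^i=4\int\big(\rho^i_{\hat a}-a^i\rho^i_{\hat e}\big)W^i_{11}\,d^2\mu .
\end{equation}
The functional $K_a$ is quasi-local and vanishes on constants, and $\p_e=\p_y$.

\begin{prp}\label{lax}
We have $\p_aW(\la)=[L_a(\la),W(\la)]$ for all nonreal $\la$. Hence $\p_a=\nabla_a$ on functions of $(q,W)$. The vector fields $\p_a$ commute.
\end{prp}

\begin{proof}
Put $\dot u=\nabla_aq$, $\dot B=\nabla_aL_e$ and $\dot b=\dot B-\dot uE$. The function $\nabla_aW=[L_a,W]$ is tempered, so $\dot b$ is a bounded continuous $\LL$-valued function. By \eqref{zc}, $\dot B=L_a'+[L_a,B]$. It follows that $Y=[L_a,W]$ is a bounded solution of \eqref{lin}. Therefore $dW[\dot B]=\nabla_aW$.

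Consequently $d\Psi[\dot u,\dot b]=\nabla_a(L_e-U)=\dot b$. In other words, $(\dot u,\dot b)$ solves the linearization of \eqref{sc}. That equation has a unique solution for given $\dot u$. So $\p_ab=\dot b$ and $\p_aW=\nabla_aW$ on the unit disc. By \eqref{large}, $\p_aB=\dot B$ for all $\la$, and \eqref{lin} extends the conclusion to all nonreal $\la$.

Let $h=[\p_a,\p_c]u$. By \eqref{zc}, the variation of $W$ in the direction $h$ vanishes. The matrix $b=L_e-U$ depends only on $W$, so its variation vanishes too. Now \eqref{lin} gives $h^i[E,W^i]=0$. Since $g^i\ne0$, we conclude that $h=0$.
\end{proof}

Let $\A'$ be the completed algebra of differential polynomials in the $y$-jets of $u$. By Lemma \ref{exp}, $\p_a$ induces a derivation of $\A'$ with $(\p_aF)^\sharp=\p_aF^\sharp$. It raises the degree, because $K_a$ vanishes on constants.

\begin{prp}\label{ident}
There is an isomorphism $\iota:\A\to\A'$ with $\iota(q)=u$, $\iota\nabla_a=\p_a\iota$ and $\iota(\Omega)=\Omega^\sharp$.
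\end{prp}

\begin{proof}
Extend $a\mapsto\p_a$ linearly over $\A'$. Let $\mathcal D_i$ be the derivation corresponding to $(1-V\omega^\sharp)f_i$. Proposition \ref{lax} gives $\mathcal D_iW^{i\sharp}=[U(\la,u^i),W^{i\sharp}]$. Moreover $(W^{i\sharp})^2=1/4$, and the term of degree zero is $W_{u^i}$.

Define $\iota(q^i_j)=\mathcal D_i^ju^i$. The recursion that determines the formal resolvent shows that $\iota(W^i)=W^{i\sharp}$. The constants in the expansions grow at most like powers of $1/|\im\la|$, so the expansions can be integrated against the $\rho_k$. Hence $\iota$ takes the formal $\omega$, $L_a$ and $\Omega$ to the expansions of the corresponding functionals.

By Proposition \ref{lax}, the $\iota$-derivation $\iota\nabla_a-\p_a\iota$ annihilates $W^i(\la)$. Integrating the entries $g$ and $W_{11}=-\frac12D_xg$ against $\rho_k$, we see that it annihilates all $G^i_k$ and $D_xG_k^i$. By induction on $j$ it annihilates all $q^i_j$. Finally $\iota(\nabla_e^jq)=\p_y^ju$, so $\iota$ is an isomorphism by Proposition \ref{formal}.
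\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the flows \eqref{flow} with $a=a_I$. Their integral form is
\[
u^i(y,\hat t)=u^i(y+a^i\hat t,0)+\int_0^{\hat t}K^i_a[u(\cdot,\theta)]\big(y+a^i(\hat t-\theta)\big)\,d\theta .
\]
Picard iteration solves it uniquely in bounded uniformly continuous functions. The solution continues as long as $\|u\|_0$ stays away from the radius of the ball. It depends smoothly on the data and commutes with translations, so $C_b^\infty$ is preserved. The vector fields commute and the linearized equations have unique solutions, so the flows commute. This proves i).

By Lemma \ref{alg} and Proposition \ref{lax}, the zero curvature equations hold. Conversely, they prescribe $\p_{t^I}L_e$. This determines $\p_{t^I}u$, because by \eqref{large} the expansion of $L_e$ at $\la=\infty$ determines $u-\gamma$ and $\gamma$. This proves ii).

Put $\Omega_{I;J}=C_{IJ}+r\,\Omega(a_I,a_J)$. Its time derivatives are totally symmetric, so iii) follows from the Poincar\'e lemma. Finally, realize the series $\iota(A)$ by Lemma \ref{borel}, and choose $\delta<1/4$ small. Then iv) follows from Propositions \ref{formal} and \ref{ident}.
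\end{proof}

\section{A trace formula and global existence}\label{s5}

In this section we treat each component separately and omit the index $i$. The function $u$ belongs to $C_b^\infty$.

\begin{lem}\label{hol}
The matrix $W(\la,y)$ is holomorphic in $\la\notin\R$. As $\la\to i\infty$ along the imaginary axis,
\[
2\kappa g(\la,y)=1+\frac{u(y)}{2\la}+O(|\la|^{-3/2}).
\]
\end{lem}

\begin{proof}
The Cauchy transform of a compactly supported Lipschitz function is $C^1$. So \eqref{large} shows that $B$ is $C^1$ in $\la$, with $\bar\p B=\pi\rho W$. This matrix commutes with $W$. By \eqref{lin}, $\bar\p W=dW[\bar\p B]=0$.

For $\la=i\ell^2$ we have $B^\natural(y+\xi/\ell)-B^\natural(y)=O(\ell^{-3}|\xi|)$. By Lemma \ref{weyl} iii) with $\sigma=1$, freezing the coefficients at $y$ changes $2\kappa g$ by $O(\ell^{-3})$. For frozen coefficients, $g=B_{12}/(2\sqrt{-\det B})$. By \eqref{large},
\[
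B_{12}=1+\gamma/\la+O(\la^{-2}),\qquad B_{21}=u-\gamma-\la+O(\la^{-1}),\qquad B_{11}=O(\la^{-1}).
\]
On substituting, the terms with $\gamma$ cancel and the formula follows.
\end{proof}

Let $\beta>0$ and $d\in L^1(\beta,\infty)$. We say that $u$ has \emph{type} $(\beta,d)$ if the following holds for every component and every $y$.
\begin{itemize}
\item[a)] $W(\la,y)$ extends continuously from the upper half-plane to $(-\infty,-\beta)$, with real values there.
\item[b)] For $\la>\beta$ the limits $m_\pm(\la+i0,y)$ exist. The points $m_+$ and $\overline{m_-}$ lie in the upper half-plane, at hyperbolic distance at most $d(\la)$.
\end{itemize}

\begin{prp}\label{bound}
The flows \eqref{flow} preserve the type. A function of type $(\beta,d)$ satisfies
\[
\|u\|_0\le3\beta+\frac12\int_\beta^\infty d(\la)\,d\la .
\]
\end{prp}

\begin{proof}
By Proposition \ref{lax}, a flow conjugates $W(\la,y)$ by the fundamental matrix of $\p_a\psi=L_a(\la)\psi$. This matrix is continuous in $\la\in\C$, and it belongs to $SL_2(\R)$ for real $\la$. In the latter case it acts on $m_+$ and $\overline{m_-}$ by one and the same hyperbolic isometry. So a) and b) are preserved.

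The function $g$ maps the upper half-plane holomorphically to itself. By a) and Schwarz reflection, it is real and increasing on $(-\infty,-\beta)$. It is also positive there. Otherwise $\arg g=\pi$ on a half-line, and Poisson's formula gives $\liminf\arg g\ge\pi/2$ as $\la\to i\infty$. But $\arg g\to\pi/4$ by Lemma \ref{hol}.

Put $h=\log(2\kappa g)$. The harmonic function $\im h$ is bounded; let $\xi$ be its boundary value. Then $\xi=0$ on $(-\infty,-\beta)$, $|\xi|\le\pi$ on $(-\beta,0)$, and $|\xi|\le\pi/2$ on $(0,\infty)$. For $\la>\beta$,
\[
|\sin\xi|=\frac{|\operatorname{Re}(m_--m_+)|}{|m_--m_+|}\le\frac{|m_+-\overline{m_-}|}{|m_+-m_-|}\le\tanh\frac d2,
\]
so $|\xi|\le\pi d/4$. Hence $\xi$ is integrable. Since $h\to0$ at $i\infty$, we have $h(\la)=\frac1\pi\int_\R\frac{\xi(\mu)\,d\mu}{\mu-\la}$. Comparison with Lemma \ref{hol} gives the trace formula
\begin{equation}\label{trace}
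u(y)=-\frac2\pi\int_\R\xi(\mu,y)\,d\mu ,
\end{equation}
and the bound follows.
\end{proof}

\begin{lem}\label{slow}
Let $u_0'$ be Schwartz and $\|u_0\|_0<\beta<\delta$. For small $\e$ the function $u(y)=u_0(\e y)$ has type $(\beta,C\e\la^{-3/2})$.
\end{lem}

\begin{proof}
We have $\|u^{(j)}(y+\cdot)\|_2\le C\e^j\jb{\e y}^{-2}$ for $j=1,2$. By quasi-locality, \eqref{large} and \eqref{resc},
\begin{equation}\label{der}
|\p_y^jB^\natural|\le C\e^j\ell^{-2}\jb{\e y}^{-2},\qquad j=1,2 .
\end{equation}
Similarly, $B^\natural(y)$ differs by $O(\e)$ from its value on the constant function $u(y)$. By Proposition \ref{self}, that value is $U(\la/\ell^2,u(y)/\ell^2)$ times a scalar $1+O(r)$. So for real $\la$ with $|\la|\ge\beta$, the determinant of $B^\natural$ has the sign of $\la$ and is bounded away from zero, uniformly in $\la$ and $y$.

Let $\la\le-\beta$. Diagonalizing $B^\natural$ gives a real diagonal system with eigenvalues of opposite signs bounded away from zero, plus a term $O(\e)$. Such a system has an exponential dichotomy. The dichotomy persists and varies continuously for nearby complex $\la$ \cite{Co}. This proves a).

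Let $\la>\beta$. By quasi-locality, $B(y)-B(\pm\infty)$ is integrable at $\pm\infty$, locally uniformly in the spectral parameter. The usual Volterra equations therefore give Jost solutions, which are continuous in a neighbourhood of $\la$ in the closed upper half-plane. Off the real axis they are proportional to $\psi_\pm$. Hence $m_\pm(\la+i0,y)$ exist, and they tend to $\pm i\sqrt{\la-u(\pm\infty)}$ as $y\to\pm\infty$.

A real traceless matrix with positive determinant generates a rotation of the hyperbolic plane. The limits just found say that $m_+$ tends to the centre of rotation of $B$ at $+\infty$, and $\overline{m_-}$ tends to it at $-\infty$. Choose $P\in SL_2(\R)$, a smooth function of $B^\natural$, such that $P^{-1}B^\natural P=\nu\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. After the rescaling \eqref{resc} and the gauge transformation $P$, the matrix of the system in the variable $y$ is
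\[
\ell\nu\Big[\begin{pmatrix}0&1\\-1&0\end{pmatrix}-\frac{P^{-1}P'}{\ell\nu}\Big].
\]
By \eqref{der}, its centre of rotation tends to $i$ at both ends and moves with speed $O(\e^2\ell^{-3}\jb{\e y}^{-2})$. So the path of the centre has length $O(\e\ell^{-3})$.

A rotation preserves the distance to its centre. The distance from the centre to the slope of a solution therefore changes no faster than the centre moves. This distance vanishes at $+\infty$ for $m_+$ and at $-\infty$ for $\overline{m_-}$. Thus the distance between them is at most the length of the path, which proves b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Choose $\beta$ with $\|u_0\|_0<\beta<\delta/4$. By Lemma \ref{slow} and Proposition \ref{bound}, we have $\|u\|_0\le3\beta+C\e$ along any composition of the flows, for as long as it is defined. For small $\e$ this bound is less than $\delta$, so the solution continues for all times. Since $\beta$ can be taken arbitrarily close to $\|u_0\|_0$, the estimate follows.
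\end{proof}

\section{Asymptotics before the gradient catastrophe}\label{s6}

Fix $a\in\T$ and write $K=K_a$. For a constant $c\in\R^n$, the operator $dK[c]$ is the Fourier multiplier with matrix symbol $p(c,\xi)=dK(c)[e^{i\xi y}]$. By \eqref{ql}, all derivatives of $p$ are bounded.

\begin{lem}\label{symb}
The matrix $p(c,\xi)$ is diagonal and purely imaginary.
\end{lem}

\begin{proof}
Consider a variation $h$ of the constant $c$ with $h^i=0$. The variation of $b^i$ has two parts. The part due to the variation of $\hat e$ is a multiple of $U$, by Proposition \ref{self}. It commutes with $W^i$ and does not contribute to \eqref{lin}.

The other part is $\tilde b=\int\rho^i_{\hat e}\,dB^i_\mu\,d^2\mu$. It is linear in $dW^i=dW[\tilde b]$. By \eqref{small} and the estimates in the proof of Proposition \ref{self}, $\|\tilde b\|_0\le Cr\|\tilde b\|_0$. So $\tilde b=0$ and $dW^i=0$. Since $W^i_{11}=0$ at constants, \eqref{flow} gives $dK^i[h]=0$. Thus $p$ is diagonal.

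Let $H=\operatorname{diag}(1,-1)$. The substitution
\[
u(y)\mapsto u(-y),\qquad b(y)\mapsto-Hb(-y)H,\qquad W(y)\mapsto-HW(-y)H
\]
preserves \eqref{sc} and the value of $\omega$ at $y=0$, and it changes the sign of $W_{11}$. Hence $K(u(-\,\cdot))=-K(u)$, and $p$ is odd in $\xi$. Since $K$ is real, $\bar p(c,\xi)=p(c,-\xi)=-p(c,\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
By Proposition \ref{ident}, the dispersionless limit is a real diagonal system $u^i_t=\Lambda^i(u)u^i_x$. Its solution $u^{[0]}$ keeps the supremum norm of $u_0$, and $u_x^{[0]}$ remains Schwartz on $[0,t_1]$. The higher terms $u^{[k]}$ of the formal solution solve linear hyperbolic systems with the same principal part and Schwartz sources. So they are Schwartz on $[0,t_1]$.

Let $\tilde u$ be a partial sum of the formal solution, written in the fast variables. The functional $K$ depends only on $W$, so $\p_yK[u]=K_1[u]$, where $K_1=\nabla_eK$ is again quasi-local. Apply Lemma \ref{exp} to $K$ and $K_1$. For any $N$ it shows that a long enough partial sum satisfies \eqref{flow} up to an error $O(\e^N)$ in $H^1(\R)$.

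Put $z=u-\tilde u$ and $Pz(y)=dK(\tilde u(y))[z(y+\cdot)]$, where the differential is taken at the constant function with value $\tilde u(y)$. We have $\|\tilde u(y+\cdot)-\tilde u(y)\|_1=O(\e)$ and $dK_1(c)[h]=dK(c)[h']$. Taylor's formula and \eqref{ql} give
\begin{gather*}
K[u]-K[\tilde u]=Pz+f_0,\qquad \p_y\big(K[u]-K[\tilde u]\big)=Pz'+f_1,\\
|f_0(y)|+|f_1(y)|\le C(\e+\|z\|_0)\,\|z(y+\cdot)\|_1 .
\end{gather*}
The Sobolev inequality on unit intervals gives $\int\|z(y+\cdot)\|_1^2\,dy\le C\|z\|^2_{H^1}$.

In the variable $x$, the operator $P$ is the semiclassical operator $p(\tilde u,-i\e\p_x)$, and its symbol has bounded derivatives. By Lemma \ref{symb} and the standard calculus \cite[Chapter 4]{Zw}, $P$ is bounded on $L^2$ and $P+P^*=O(\e)$. The transport term in \eqref{flow} is skew-adjoint. Hence $z$ remains in $H^1$, and
\[
\frac d{d\hat t}\|z\|_{H^1}\le C\big(\e+\|z\|_{H^1}\big)\|z\|_{H^1}+C\e^N .
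\]
For $N\ge3$, Gronwall's inequality and a continuity argument give $\|z\|_0\le C\|z\|_{H^1}\le C\e^{N-1}$ on $0\le\hat t\le t_1/\e$. As $N$ is arbitrary, the expansion is proved. It solves the Hodge hierarchy by Theorem \ref{main} iv).
\end{proof}

The proofs of Theorems \ref{global} and \ref{asym} are uniform for $a$ in a bounded set. They apply without change to initial data $u_0+\e u_1(x;\e)$, where $u_1$ has an asymptotic expansion in $\e$ in the Schwartz space.

\begin{proof}[Proof of Corollary \ref{top}]
The only denominators in the jet representation of $\HH_g$ near $o$ are the $x$-derivatives of the canonical coordinates \cite{DZ,DLYZ}, and these equal $1$ at $\bt_o$. So all the $\HH_g$ are analytic in one neighbourhood of $\bt_o$.

Write the topological solution in the variables $u$. Its leading term vanishes at $\bt_o$. Restrict it to the $x$-line through $\bt_o$, multiply by a cutoff with small support equal to $1$ near $\bt_o$, and sum the series in $\e$ by Borel's lemma. Theorem \ref{global} gives a global solution with these initial data.

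Apply Theorem \ref{asym} along rays in the chosen times. All terms of the formal solution have the same finite speed of propagation. So in a fixed neighbourhood of $\bt_o$ the solution is asymptotic to the topological one. Therefore $A_\e[u]$ and the second derivatives of $\log\tau$ have asymptotic expansions there. By Theorem \ref{main} iv), the resulting expansion of $\log Z$ agrees with $\sum\e^{2g-2}\HH_g$ modulo affine functions of $\bt$. The function $\log\tau$ is defined only up to an affine function. We choose this function by Borel's lemma so that the expansions coincide.
\end{proof}

\section{Conclusion}\label{s7}

Near a hyperbolic point, the Hodge hierarchy is the expansion of exactly commuting flows with a Lax representation and tau-functions. These flows continue the formal solutions through the gradient catastrophe and for all later times. Homogeneity of the Frobenius manifold entered the construction only through the bounds \eqref{gev}.

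Three matters are not settled here. First, the equations \eqref{hier} depend on the choice of $\chi$ and $r$. In the classical cases they have the same long-wave expansion as the classical equations, up to a Miura-type transformation, but need not coincide with them. We have not compared the solutions for different choices after the catastrophe. Second, we recover the Poisson bracket of the Hodge hierarchy only at the level of expansions, and do not claim a quasi-local Poisson bracket at finite $\e$. Third, points with nonreal canonical coordinates, such as the small quantum locus of $\mathbb P^2$, are not covered. There the dispersionless limit has nonreal characteristic velocities, so a different formulation of the Cauchy problem would be needed.

\end{document}
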